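\documentclass[11pt]{article}
\usepackage[a4paper,width=155mm,top=28mm,bottom=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\tc}[1]{\mathscr{#1}}
\newcommand{\Cat}{\mathscr{C}\!at}
\newcommand{\Act}{\mathscr{A}\!ct}
\newcommand{\Epp}{\mathscr{E}^{++}}
\newcommand{\Epm}{\mathscr{E}^{+-}}
\newcommand{\Emp}{\mathscr{E}^{-+}}
\newcommand{\Emm}{\mathscr{E}^{--}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\iT}{\mathscr{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\kl}[1]{\langle #1\rangle}

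\title{A Short Proof of the Universal Properties\\
of Graded and Indexed Monad Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graded monads and indexed monads are two ways of equipping a monad with
parameters. Fujii showed, in the graded case with Katsumata and Melli\`es, that
both are ordinary monads in suitable 2-categories. He proved that three explicit
categories are Eilenberg--Moore or Kleisli objects there: the Eilenberg--Moore
and Kleisli categories of a graded monad, and the Eilenberg--Moore category of an
indexed monad. His proofs construct three adjunctions and then establish six
unique factorization properties.

We give a short proof of the three theorems, with the same hypotheses and the
same strict 2-dimensional conclusions. One lemma reduces each of them to a
representability statement about categories with a strict action or categories
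over a base. One of these statements is a Yoneda argument, one is a comparison of
definitions, and only the remaining one needs a calculation. Combined with a
standard cocompleteness theorem, the lemma also shows that indexed monads have
Kleisli objects, as Fujii conjectured.
\end{abstract}

\section{Introduction}

\subsection{Background and related work}

\subsubsection*{Effects with parameters}
Since Moggi~\cite{moggi}, monads have served as models of computational effects.
Some applications need a family of effects in place of a single one. Graded
monads, whose parameters are multiplied when computations are composed, model
effect systems~\cite{katsumata}. Indexed monads, which are functorial families of
ordinary monads, occur in the analysis of local
state~\cite{power,maillard-mellies}.

\subsubsection*{Fujii's theorems}
Fujii's thesis~\cite{fujii} brings both notions within Street's formal theory of
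monads~\cite{street-ftm}, by means of four 2-categories $\Epp$, $\Epm$, $\Emp$
and $\Emm$. Its main result consists of the three theorems below, the first two
of which also appear in~\cite{fkm}.
\begin{center}
\begin{tabular}{l|l|l|l}
Monad & Universal object & In~\cite{fujii} & Here\\ \hline
Graded & Eilenberg--Moore object in $\Epp$ & Section 4.1 & Theorem~\ref{thm-gem}\\
Graded & Kleisli object in $\Emm$ & Section 4.2 & Theorem~\ref{thm-gkl}\\
Indexed & Eilenberg--Moore object in $\Epm$ & Section 4.3 & Theorem~\ref{thm-iem}
\end{tabular}
\end{center}
In each case the original proof builds an adjunction in the relevant 2-category,
shows that every module factors uniquely through it, and then does the same for
morphisms of modules. We know of no other proof of these universal properties in
these 2-categories.

\subsubsection*{Neighbouring results}
Eilenberg--Moore and Kleisli constructions for lax functors go back to
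Street~\cite{street-two}. The strictification of general lax algebras by
codescent objects is studied by Lack~\cite{lack-codescent,lack-morita} and
Hirata~\cite{hirata}. Deriving Fujii's theorems along those lines would still
require identifying a (co)descent object with his explicit category, and passing
to his 2-categories. We use no descent theory. Two other lines of work are closer
to our arguments: categories with graded
morphisms~\cite{wood,kura,mcdermott-uustalu,lucyshyn-wright}, and fibrations of
algebras~\cite{ahman}. The Notes to Sections~\ref{sec-four} and~\ref{sec-main}
say what is taken from each.

\subsection{Section overview}
Section~\ref{sec-param} recalls the two kinds of monad. Section~\ref{sec-four}
recalls the four 2-categories and proves the reduction, Lemma~\ref{lem-red}. It
rests on one observation: a category of modules has the same description as a
hom-category, with a certain 2-functor $L$ in place of a representable one. So it
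suffices to represent $L$, and Section~\ref{sec-main} does this in the three
cases. No adjunction is constructed, no case needs a separate calculation for
2-cells, and no result of~\cite{fujii} is assumed. Section~\ref{sec-appl}, which
is not needed for the main theorems, treats Kleisli objects of indexed monads.

\subsection{Notation}
All 2-categorical notions are strict. Juxtaposition denotes composition of
1-cells, whiskering and horizontal composition. It binds more tightly than
vertical composition, written~$\cdot$. Composition in a category is
written~$\circ$. The duals $\tc K^\op$ and $\tc K^\co$ reverse 1-cells and 2-cells
respectively. $\Cat$ is the 2-category of categories in a fixed universe, chosen
to contain the categories $\M$, $\B$ and $\CC$ below. The 2-categories occurring
in Definition~\ref{def-four} lie in a larger universe.

\section{Monads with parameters}\label{sec-param}

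Fix a strict monoidal category $(\M,\otimes,I)$ and categories $\B$ and $\CC$.

\subsection{Graded monads}
\begin{defn}
An \textbf{$\M$-graded monad} $\gT$ on $\CC$ is a functor $m\mapsto\gT_m$ from
$\M$ to $[\CC,\CC]$, with transformations $\eta\colon\id\Rightarrow\gT_I$ and
$\mu_{m,n}\colon\gT_m\gT_n\Rightarrow\gT_{m\otimes n}$, the latter natural in $m$
and $n$, such that
\[
\mu_{I,m}\cdot\eta\gT_m=\id=\mu_{m,I}\cdot\gT_m\eta,\qquad
\mu_{l\otimes m,n}\cdot\mu_{l,m}\gT_n=\mu_{l,m\otimes n}\cdot\gT_l\mu_{m,n}.
\]
\end{defn}

An \textbf{$\M$-category} is a category $\A$ with a strictly associative and
unital action $\odot\colon\M\times\A\to\A$. We write $\Act$ for the 2-category of
$\M$-categories, equivariant functors ($k(m\odot x)=m\odot kx$, on objects and
morphisms) and equivariant transformations ($\theta_{m\odot x}=m\odot\theta_x$).
The category $\M$ acts on itself by $\otimes$.

\subsection{Indexed monads}
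\begin{defn}
A \textbf{$\B$-indexed monad} $\iT$ on $\CC$ is a functor $b\mapsto\iT_b$ from
$\B$ to $[\CC,\CC]$, with monad structures $(\iT_b,\eta_b,\mu_b)$ such that
$\eta_b$ and $\mu_b$ are natural in $b$.
\end{defn}

For $u\colon b\to b'$ and $h\colon c\to c'$ we write
$\iT_uh=\iT_{u,c'}\circ\iT_bh\colon\iT_bc\to\iT_{b'}c'$.

\section{The four 2-categories}\label{sec-four}

\subsection{Eilenberg--Moore and Kleisli objects}
Let $(T,\eta,\mu)$ be a monad on a 0-cell $K$ of a 2-category $\tc E$. A
\textbf{left module} with domain $Z$ is a 1-cell $y\colon Z\to K$ with a 2-cell
$\lambda\colon Ty\Rightarrow y$ such that $\lambda\cdot\eta y=\id$ and
$\lambda\cdot\mu y=\lambda\cdot T\lambda$. A morphism of modules is a 2-cell
$\sigma\colon y\Rightarrow y'$ with $\sigma\cdot\lambda=\lambda'\cdot T\sigma$.
These form a category $\mathrm{Mod}(Z)$. An \textbf{Eilenberg--Moore object} of
$T$ is a 0-cell $K^T$ with isomorphisms of categories
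\[
\tc E(Z,K^T)\cong\mathrm{Mod}(Z)
\]
2-natural in $Z$. A \textbf{right module} and a \textbf{Kleisli object} are a
left module and an Eilenberg--Moore object in $\tc E^\op$.

\subsection{The definitions}
\begin{defn}[\cite{fujii}]\label{def-four}
In each of the four 2-categories, a 0-cell is a pair $(\tc A,A)$ of a 2-category
and one of its 0-cells. The other cells are as follows, where $F$ is a 2-functor
and $\Theta$ is 2-natural.
\[
\begin{array}{c|ll|ll}
&\multicolumn{2}{c|}{(F,f)\colon(\tc A,A)\to(\tc B,B)}
&\multicolumn{2}{c}{(\Theta,\alpha)\colon(F,f)\Rightarrow(F',f')}\\ \hline
\Epp&F\colon\tc A\to\tc B&f\colon FA\to B
&\Theta\colon F\Rightarrow F'&\alpha\colon f\Rightarrow f'\Theta_A\\
\Epm&F\colon\tc A\to\tc B&f\colon FA\to B
&\Theta\colon F'\Rightarrow F&\alpha\colon f\Theta_A\Rightarrow f'\\
\Emm&F\colon\tc B\to\tc A&f\colon A\to FB
&\Theta\colon F'\Rightarrow F&\alpha\colon f\Rightarrow\Theta_Bf'\\
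\Emp&F\colon\tc B\to\tc A&f\colon A\to FB
&\Theta\colon F\Rightarrow F'&\alpha\colon\Theta_Bf\Rightarrow f'
\end{array}
\]
In $\Epp$ and $\Epm$ one sets $(G,g)(F,f)=(GF,\,g(Gf))$ and
$(G,g)(\Theta,\alpha)=(G\Theta,\,g(G\alpha))$. For
$(\Xi,\beta)\colon(G,g)\Rightarrow(G',g')$, the other whiskering and the vertical
composition are
\begin{align*}
\Epp:&&(\Xi,\beta)(F,f)&=(\Xi F,\,\beta(Gf)),&
(\Theta',\alpha')\cdot(\Theta,\alpha)&=(\Theta'\cdot\Theta,\ \alpha'\Theta_A\cdot\alpha),\\
\Epm:&&(\Xi,\beta)(F,f)&=(\Xi F,\,\beta(G'f)),&
(\Theta',\alpha')\cdot(\Theta,\alpha)&=(\Theta\cdot\Theta',\ \alpha'\cdot\alpha\Theta'_A).
\end{align*}
The compositions in $\Emm$ and $\Emp$ are the mirror images of these. That is,
$(\tc A,A)\mapsto(\tc A^\op,A)$ gives isomorphisms
\begin{equation}\label{eq-mirror}
(\Emm)^\op\cong\Epp,\qquad(\Emp)^\op\cong\Epm.
\end{equation}
\end{defn}

\subsection{Graded and indexed monads as monads}
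We write a monad on $(\tc K,C)$ in any of these 2-categories as $(S,t)$, with
unit $(\iota,\eta)$ and multiplication $(\nu,\mu)$. Then $(S,\iota,\nu)$ is a
2-monad on $\tc K$ for $\Epp$ and $\Emp$, and a 2-comonad for $\Epm$ and $\Emm$.
A graded monad $\gT$ and an indexed monad $\iT$ give the following monads on
$(\Cat,\CC)$.
\[
\begin{array}{c|c|c|c|c}
&S&\iota&\nu&t\\ \hline
\Epp&\M\times(-)&x\mapsto(I,x)&(m,n,x)\mapsto(m\otimes n,x)&(m,c)\mapsto\gT_mc\\
\Emm&[\M,-]&P\mapsto P_I&P\mapsto(n\mapsto P_{(-)\otimes n})&c\mapsto\gT_{(-)}c\\
\Epm&\B\times(-)&(b,x)\mapsto x&(b,x)\mapsto(b,b,x)&(b,c)\mapsto\iT_bc\\
\Emp&[\B,-]&x\mapsto(b\mapsto x)&P\mapsto(b\mapsto (P_b)_b)&c\mapsto\iT_{(-)}c
\end{array}
\]
In each row $\eta$ and $\mu$ are those of Section~\ref{sec-param}, and the second
components of the monad axioms are the axioms given there.

\subsection{Reduction to a single fibre}
Let $(S,t)$ be any monad on $(\tc K,C)$, either in $\Epp$ (case $+$) or in $\Epm$
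(case $-$). Let $\tc A=\tc K^S$ be the 2-category of strict algebras
$a\colon SA\to A$ in case $+$, and of strict coalgebras $a\colon A\to SA$ in
case $-$, with strict morphisms and their 2-cells.

\begin{defn}\label{def-L}
For $A=(A,a)$ in $\tc A$, let $L(A)$ be the following category. An object is a
1-cell $g\colon A\to C$ of $\tc K$ with a 2-cell $\gamma$ satisfying the unit and
associativity laws below. A morphism $(g,\gamma)\to(g',\gamma')$ is a 2-cell
$\omega\colon g\Rightarrow g'$ satisfying the morphism law.
\[
\begin{array}{l|l|l}
&\text{case }+&\text{case }-\\ \hline
\text{type}&\gamma\colon t(Sg)\Rightarrow ga&\gamma\colon t(Sg)a\Rightarrow g\\
\text{unit}&\gamma\iota_A\cdot\eta g=\id&\gamma\cdot\eta(Sg)a=\id\\
\text{associativity}&\gamma\nu_A\cdot\mu(SSg)=\gamma(Sa)\cdot t(S\gamma)
&\gamma\cdot\mu(Sg)a=\gamma\cdot t(S\gamma)a\\
\text{morphism}&\omega a\cdot\gamma=\gamma'\cdot t(S\omega)
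&\omega\cdot\gamma=\gamma'\cdot t(S\omega)a
\end{array}
\]
The \textbf{restriction} of $\xi=(g,\gamma)$ along $k\colon A'\to A$ in $\tc A$
is $\xi k=(gk,\gamma(Sk))$ in case $+$, and $\xi k=(gk,\gamma k)$ in case $-$.
\end{defn}

The laws for $\xi k$ are those for $\xi$, whiskered. By the interchange law,
horizontal composition of 2-cells extends restriction to a functor
$L(A)\times\tc A(A',A)\to L(A')$. It is associative and unital, so $L$ is a
contravariant 2-functor on $\tc A$. Say that $\zeta\in L(D)$ \textbf{represents}
$L$ if $k\mapsto\zeta k$ is an isomorphism of categories $\tc A(A,D)\to L(A)$ for
every $A$.

\begin{lem}\label{lem-red}
If $\zeta\in L(D)$ represents $L$, then $(\tc A,D)$ is the Eilenberg--Moore
object of $(S,t)$.
\end{lem}
\begin{proof}
Consider a 1-cell $(G,g)\colon(\tc X,X)\to(\tc K,C)$ and a 2-cell
$(\Gamma,\gamma)\colon(S,t)(G,g)\Rightarrow(G,g)$. Put $A=GX$ and $a=\Gamma_X$. By
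Definition~\ref{def-four}, the two module axioms and the axiom for a morphism
$(\Omega,\omega)$ of modules read, in case $+$,
\begin{align*}
(\Gamma\cdot\iota G,\ \gamma\iota_A\cdot\eta g)&=(\id,\ \id),\\
(\Gamma\cdot\nu G,\ \gamma\nu_A\cdot\mu(SSg))&=(\Gamma\cdot S\Gamma,\ \gamma(Sa)\cdot t(S\gamma)),\\
(\Omega\cdot\Gamma,\ \omega a\cdot\gamma)&=(\Gamma'\cdot S\Omega,\ \gamma'(S\Omega_X)\cdot t(S\omega)),
\intertext{and in case $-$,}
(\iota G\cdot\Gamma,\ \gamma\cdot\eta(Sg)a)&=(\id,\ \id),\\
(\nu G\cdot\Gamma,\ \gamma\cdot\mu(Sg)a)&=(S\Gamma\cdot\Gamma,\ \gamma\cdot t(S\gamma)a),\\
(\Gamma\cdot\Omega,\ \omega\cdot\gamma\Omega_X)&=(S\Omega\cdot\Gamma',\ \gamma'\cdot t(S\omega)a').
\end{align*}
The first components say that each component of $\Gamma$ is a (co)algebra
structure and each component of $\Omega$ is a strict morphism. As $\Gamma$ and
$\Omega$ are 2-natural, this means exactly that $(G,\Gamma)$ is a 2-functor
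$H\colon\tc X\to\tc A$ and that $\Omega$ is 2-natural between such 2-functors.
The second components are the laws of Definition~\ref{def-L}.

Hence an object of $\mathrm{Mod}(\tc X,X)$ is a pair
$(H\colon\tc X\to\tc A,\ \xi\in L(HX))$, and a morphism $(H,\xi)\to(H',\xi')$ is
a pair
\begin{align*}
&(\Omega\colon H\Rightarrow H',\ \ \omega\colon\xi\to\xi'\Omega_X)&&\text{in case }+,\\
&(\Omega\colon H'\Rightarrow H,\ \ \omega\colon\xi\Omega_X\to\xi')&&\text{in case }-.
\end{align*}
With $\tc A(-,D)$ in place of $L$, this is the definition of the hom-category
from $(\tc X,X)$ to $(\tc A,D)$, composition included. The isomorphisms
$k\mapsto\zeta k$ commute with restriction, so $(H,k)\mapsto(H,\zeta k)$ is an
isomorphism from that hom-category to $\mathrm{Mod}(\tc X,X)$. By the whiskering
formulas it is composition with the fixed module $(\id_{\tc A},\zeta)$. It is
therefore 2-natural in $(\tc X,X)$.
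\end{proof}

By~\eqref{eq-mirror}, the lemma also applies to a monad in $\Emm$ or $\Emp$,
regarded as a monad on $(\tc K^\op,C)$. We then write $R$ for $L$. Thus $R(A)$ is
given by Definition~\ref{def-L} with horizontal composites reversed, and its
objects have 1-cells $g\colon C\to A$. The conclusion is the following
\textbf{mirror form} of the lemma: \emph{if $\zeta\in R(D)$ and $k\mapsto k\zeta$
is an isomorphism $\tc K^S(D,A)\to R(A)$ for every $A$, then $(\tc K^S,D)$ is the
Kleisli object of $(S,t)$.}

\subsection*{Notes}
In case $+$, $(C,t)$ is a lax $S$-algebra and $L(A)$ is the usual category of lax
morphisms from $A$ to it; see~\cite{lack-codescent}. The fibrational view of the
four 2-categories is in~\cite{fujii}, where each factorization argument begins by
lifting the first component to $\tc K^S$. Lemma~\ref{lem-red} performs this step
once, for all monads and all four variances.

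\section{The main constructions}\label{sec-main}

\subsection{The Eilenberg--Moore construction for graded monads}

\subsubsection*{The Eilenberg--Moore category}
\begin{defn}
An object of $\CC^\gT$ is a \textbf{graded algebra}: a functor $P\colon\M\to\CC$
with a natural family $h_{m,n}\colon\gT_mP_n\to P_{m\otimes n}$ such that
\[
h_{I,n}\circ\eta_{P_n}=\id,\qquad
h_{l\otimes m,n}\circ\mu_{l,m,P_n}=h_{l,m\otimes n}\circ\gT_lh_{m,n}.
\]
A morphism is a natural transformation $\varphi\colon P\Rightarrow P'$ with
$\varphi_{m\otimes n}\circ h_{m,n}=h'_{m,n}\circ\gT_m\varphi_n$. The action of
$\M$ is by precomposition with $(-)\otimes p$, so that
$p\odot(P,h)=((P_{n\otimes p})_n,(h_{m,n\otimes p})_{m,n})$.
\end{defn}

\subsubsection*{The 2-dimensional universality}
Here $\Cat^{\M\times(-)}=\Act$. An object of $L(\A)$ is a functor
$g\colon\A\to\CC$ with a natural family
$\gamma_{m,x}\colon\gT_mgx\to g(m\odot x)$ such that
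\[
\gamma_{I,x}\circ\eta_{gx}=\id,\qquad
\gamma_{l\otimes m,x}\circ\mu_{l,m,gx}=\gamma_{l,m\odot x}\circ\gT_l\gamma_{m,x}.
\]
The morphism law is
$\omega_{m\odot x}\circ\gamma_{m,x}=\gamma'_{m,x}\circ\gT_m\omega_x$.

For $x\in\A$, let $\widehat x=(-)\odot x\colon\M\to\A$. This is an equivariant
functor, depending functorially on $x$, and
\[
\widehat{p\odot x}=\widehat x\,\widehat p,\qquad
\widehat{kx}=k\,\widehat x\quad\text{for equivariant }k.
\]
Comparing the two definitions above, we see that
\[
\CC^\gT=L(\M),\qquad p\odot\alpha=\alpha\,\widehat p.
\]
Let $\zeta\in L(\CC^\gT)$ consist of the functor $(P,h)\mapsto P_I$ and the
family $h_{m,I}\colon\gT_mP_I\to P_m$. Its naturality and its two laws are the
conditions on graded algebras and their morphisms at $n=I$.

\begin{prop}
$\zeta$ represents $L$.
\end{prop}
\begin{proof}
Every equation in this proof is an equation of functors in all its variables, so
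it covers morphisms as well as objects. For $\xi\in L(\A)$ and $x\in\A$, put
\[
\widetilde\xi(x)=\xi\,\widehat x\ \in\ L(\M)=\CC^\gT.
\]
Then $\widetilde\xi(p\odot x)=\xi\,\widehat x\,\widehat p=p\odot\widetilde\xi(x)$,
so $\xi\mapsto\widetilde\xi$ is a functor $L(\A)\to\Act(\A,\CC^\gT)$.

For $\xi=(g,\gamma)$, the algebra $\xi\widehat x$ has components $g(n\odot x)$
and $\gamma_{m,n\odot x}$. For a morphism $\omega$, the components of
$\omega\widehat x$ are $\omega_{n\odot x}$. Setting $n=I$ gives
$\zeta\widetilde\xi=\xi$. When $\A=\M$ we have
$\widetilde\alpha=\widehat\alpha$, so in particular $\zeta\widehat\alpha=\alpha$
for $\alpha\in\CC^\gT$. Hence, for $k\in\Act(\A,\CC^\gT)$,
\[
\widetilde{\zeta k}\,(x)=\zeta\,k\,\widehat x=\zeta\,\widehat{kx}=kx.
\]
So $\xi\mapsto\widetilde\xi$ is inverse to $k\mapsto\zeta k$.
\end{proof}

Lemma~\ref{lem-red} now gives the first theorem.

\begin{thm}\label{thm-gem}
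$(\Cat^{\M\times(-)},\,\CC^\gT)$ is the Eilenberg--Moore object of the monad
$(\M\times(-),\gT)$ on $(\Cat,\CC)$ in $\Epp$.
\end{thm}

\subsection{The Kleisli construction for graded monads}

\subsubsection*{The Kleisli category}
For $f\colon c\to\gT_nc'$ and $f'\colon c'\to\gT_{n'}c''$, put
\[
f'\bullet f=\mu_{n,n',c''}\circ\gT_nf'\circ f\colon c\to\gT_{n\otimes n'}c''.
\]
By the graded monad axioms, $\bullet$ is associative and natural in $n$ and $n'$.
For morphisms $r$ and $s$ of $\CC$, the unit laws give
\begin{equation}\label{eq-pure}
f\bullet(\eta\circ r)=f\circ r,\qquad(\eta\circ s)\bullet f=\gT_ns\circ f.
\end{equation}

\begin{defn}
The category $\CC_\gT$ has objects $(m,c)\in\M\times\CC$ and hom-sets
\[
\CC_\gT((m,c),(m',c'))=\int^{n}\M(m\otimes n,m')\times\CC(c,\gT_nc').
\]
Thus a morphism is a class $[n,v,f]$ with $v\colon m\otimes n\to m'$ and
$f\colon c\to\gT_nc'$. The identifications are generated by
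\begin{equation}\label{eq-coend}
[n,\ v\circ(m\otimes w),\ f]=[n',\ v,\ \gT_{w,c'}\circ f]
\qquad(w\colon n\to n',\ v\colon m\otimes n'\to m').
\end{equation}
Identities are $[I,\id,\eta]$. Composition and the action of $\M$ are given by
\begin{gather*}
[n',v',f']\circ[n,v,f]=[n\otimes n',\ v'\circ(v\otimes n'),\ f'\bullet f],\\
l\odot(m,c)=(l\otimes m,c),\qquad u\odot[n,v,f]=[n,\ u\otimes v,\ f].
\end{gather*}
\end{defn}

Both operations respect~\eqref{eq-coend}, by functoriality of $\otimes$ and
naturality of $\bullet$. The axioms of an $\M$-category already hold for
representing triples.

\subsubsection*{The 2-dimensional universality}
Writing $m\odot x=(ax)_m$ identifies $\Cat^{[\M,-]}$ with $\Act$. An object of
$R(\A)$ is a functor $g\colon\CC\to\A$ with a natural family
$\gamma_{n,c}\colon g\gT_nc\to n\odot gc$ such that
\begin{equation}\label{eq-R}
\gamma_{I,c}\circ g\eta_c=\id,\qquad
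\gamma_{n\otimes n',c}\circ g\mu_{n,n',c}=(n\odot\gamma_{n',c})\circ\gamma_{n,\gT_{n'}c}.
\end{equation}
The morphism law is
$(n\odot\omega_c)\circ\gamma_{n,c}=\gamma'_{n,c}\circ\omega_{\gT_nc}$.

We compare these objects with equivariant functors through a third notion. An
\textbf{interpretation} in $\A$ assigns an object $gc$ to each $c\in\CC$, and a
morphism $f^\sharp\colon gc\to n\odot gc'$ to each $n$, $c'$ and
$f\colon c\to\gT_nc'$, subject to
\[
\text{(a)}\ \ \eta^\sharp=\id,\qquad
\text{(b)}\ \ (f'\bullet f)^\sharp=(n\odot f'^\sharp)\circ f^\sharp,\qquad
\text{(c)}\ \ (\gT_{w,c'}\circ f)^\sharp=(w\odot gc')\circ f^\sharp.
\]

\begin{lem}\label{lem-interp}
The formula $f^\sharp=\gamma_{n,c'}\circ gf$ is a bijection from objects of
$R(\A)$ to interpretations in $\A$. It commutes with applying an equivariant
functor.
\end{lem}
\begin{proof}
Given $(g,\gamma)$, (a) is the unit law and (c) is naturality in $n$. For (b),
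associativity and naturality in $c$ give
\[
(f'\bullet f)^\sharp=(n\odot\gamma_{n'})\circ\gamma_n\circ g\gT_nf'\circ gf
=(n\odot\gamma_{n'})\circ(n\odot gf')\circ\gamma_n\circ gf.
\]
The pair is recovered by $gr=(\eta\circ r)^\sharp$ and
$\gamma_{n,c}=(\id_{\gT_nc})^\sharp$.

Conversely, given an interpretation, take these two formulas as definitions. By
(b) and~\eqref{eq-pure},
\[
(f\circ r)^\sharp=f^\sharp\circ gr,\qquad
(\gT_ns\circ f)^\sharp=(n\odot gs)\circ f^\sharp.
\]
The first equation and (a) show that $g$ is a functor and that
$f^\sharp=\gamma\circ gf$. The second equation and (c), at $f=\id$, then say that
$\gamma$ is natural. The laws~\eqref{eq-R} are (a), and (b) for identities $f$
and $f'$. The last claim is clear from the formula.
\end{proof}

In $\CC_\gT$, put $jc=(I,c)$ and $\kl f=[n,\id,f]\colon jc\to n\odot jc'$. The
composition formula gives
\begin{equation}\label{eq-decomp}
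[n,v,f]=[I,v,\eta]\circ[n,\id,f]=(v\odot jc')\circ(m\odot\kl f).
\end{equation}
Now $f\mapsto\kl f$ is an interpretation: (a) and (b) hold by definition, and (c)
is~\eqref{eq-coend} together with~\eqref{eq-decomp} at $m=I$. Let
$\zeta\in R(\CC_\gT)$ be the corresponding object.

\begin{prop}
For every $\M$-category $\A$, the functor
$\Phi_\A\colon\Act(\CC_\gT,\A)\to R(\A)$, $k\mapsto k\zeta$, is an isomorphism.
\end{prop}
\begin{proof}
By Lemma~\ref{lem-interp}, bijectivity on objects means that every interpretation
in $\A$ has the form $gc=kjc$, $f^\sharp=k\kl f$ for a unique equivariant $k$.
Equivariance and~\eqref{eq-decomp} force
\[
k(m,c)=m\odot gc,\qquad k[n,v,f]=(v\odot gc')\circ(m\odot f^\sharp).
\]
This formula respects~\eqref{eq-coend} by (c) and preserves identities by (a). It
preserves composition, since functoriality of $\odot$ and (b) give
\begin{align*}
k[n',v',f']\circ k[n,v,f]
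&=(v'\odot gc'')\circ(m'\odot f'^\sharp)\circ(v\odot gc')\circ(m\odot f^\sharp)\\
&=(v'\odot gc'')\circ((v\otimes n')\odot gc'')\circ((m\otimes n)\odot f'^\sharp)\circ(m\odot f^\sharp)\\
&=\big((v'\circ(v\otimes n'))\odot gc''\big)\circ\big(m\odot(f'\bullet f)^\sharp\big).
\end{align*}
It is equivariant, since for $u\colon l\to l'$ both $u\odot k[n,v,f]$ and
$k[n,u\otimes v,f]$ equal
$((u\otimes v)\odot gc')\circ((l\otimes m)\odot f^\sharp)$. Finally $kjc=gc$ and
$k\kl f=f^\sharp$.

Now give the arrow category $\A^{\to}$ the pointwise action. Objects of
$\Act(\CC_\gT,\A^\to)$ are morphisms of $\Act(\CC_\gT,\A)$. Objects of
$R(\A^\to)$ are morphisms of $R(\A)$, because the morphism law says that
$(\gamma_{n,c},\gamma'_{n,c})$ is a map $\omega_{\gT_nc}\to n\odot\omega_c$ in
$\A^\to$. Under these identifications, $\Phi_\A$ on morphisms is $\Phi_{\A^\to}$
on objects, which we have just shown to be bijective.
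\end{proof}

The mirror form of Lemma~\ref{lem-red} gives the second theorem.

\begin{thm}\label{thm-gkl}
$(\Cat^{[\M,-]},\,\CC_\gT)$ is the Kleisli object of the monad $([\M,-],\gT)$ on
$(\Cat,\CC)$ in $\Emm$.
\end{thm}

\subsection{The Eilenberg--Moore construction for indexed monads}

\subsubsection*{The Eilenberg--Moore category}
The counit law forces a coalgebra for $\B\times(-)$ to have the form
$(p,\id)\colon\A\to\B\times\A$, and any functor $p$ will do. So
$\Cat^{\B\times(-)}$ is the slice $\Cat/\B$, whose 2-cells are the natural
transformations lying over identities.

\begin{defn}
An object of $\CC^\iT$ is a triple $(b,c,\chi)$ in which
$\chi\colon\iT_bc\to c$ is a $\iT_b$-algebra. A morphism to $(b',c',\chi')$ is a
pair $(u\colon b\to b',\ h\colon c\to c')$ with $h\circ\chi=\chi'\circ\iT_uh$.
Composition is componentwise, and $\CC^\iT$ lies over $\B$ by the first
projection.
\end{defn}

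\subsubsection*{The 2-dimensional universality}
An object of $L(\A,p)$ is a functor $g\colon\A\to\CC$ with $\iT_{px}$-algebra
structures $\gamma_x\colon\iT_{px}gx\to gx$, natural in $x$. A morphism is a
natural transformation whose components are algebra homomorphisms. Let
$\zeta\in L(\CC^\iT)$ consist of the functor $(b,c,\chi)\mapsto c$ and the
structures $\chi$.

\begin{prop}
$\zeta$ represents $L$.
\end{prop}
\begin{proof}
A functor $k\colon\A\to\CC^\iT$ over $\B$ has the form
$x\mapsto(px,gx,\gamma_x)$, $z\mapsto(pz,gz)$, for a functor $g$ and algebra
structures $\gamma_x$. The only condition is that each $(pz,gz)$ be a morphism,
and this is naturality of $\gamma$. A 2-cell over $\B$ has components
$(\id,\omega_x)$, where $\omega$ is natural and each $\omega_x$ is a
homomorphism. The functor $k\mapsto\zeta k$ reads off exactly the data
$(g,\gamma)$ and $\omega$.
\end{proof}

Case $-$ of Lemma~\ref{lem-red} gives the third theorem.

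\begin{thm}\label{thm-iem}
$(\Cat^{\B\times(-)},\,\CC^\iT)$ is the Eilenberg--Moore object of the monad
$(\B\times(-),\iT)$ on $(\Cat,\CC)$ in $\Epm$.
\end{thm}

\subsection{Graded and indexed comonads}
The assignment $(\tc A,A)\mapsto(\tc A^\co,A)$ gives isomorphisms
$(\Epm)^\co\cong\Epp$ and $(\Emp)^\co\cong\Emm$, and taking opposite categories
gives $\Cat^\co\cong\Cat$. Together they turn an $\M$-graded or $\B$-indexed
comonad on $\CC$ into an $\M^\op$-graded or $\B^\op$-indexed monad on $\CC^\op$.
Applying the three theorems and taking opposites therefore yields the
co-Eilenberg--Moore object in $\Epm$ and the co-Kleisli object in $\Emp$ of a
graded comonad, and the co-Eilenberg--Moore object in $\Epp$ of an indexed
comonad. These are the dual theorems of~\cite[Section 4.4]{fujii}.

\subsection*{Notes}
The three categories are those of~\cite{fujii,fkm}. So are the universal modules,
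whose structure maps are $h_{m,I}$, $[n,\id,\id]$ and $\chi$, and hence so are
the mediating functors. The adjunctions and comparison maps of~\cite{fujii}
follow from the universal properties by~\cite{street-ftm}.

Forming $L(\M)$ is the lax version of the familiar strictification by the Yoneda
embedding; compare~\cite{street-two}. An interpretation is a functor of graded
categories in the sense of Wood~\cite{wood}, defined on the graded Kleisli
category of Kura~\cite{kura} and McDermott and
Uustalu~\cite{mcdermott-uustalu}. Lemma~\ref{lem-interp} is in the style of the
extension form of a monad~\cite{manes}. The passage from a graded category to an
action is the idea behind the enveloping actegory
in~\cite[Section 6]{lucyshyn-wright}. Equation~\eqref{eq-decomp} is a two-factor
form of a decomposition that Fujii credits to Katsumata. Using arrow categories
to obtain the 2-dimensional part of a universal property is a standard
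device~\cite{kelly}. Ahman et al.~\cite{ahman} characterize $\CC^\iT$ as an
Eilenberg--Moore object in $\Cat/\B$, which is equivalent to the proposition
preceding Theorem~\ref{thm-iem}.

\section{An application: Kleisli objects of indexed monads}\label{sec-appl}

Fujii conjectures that an indexed monad has a Kleisli object in $\Emp$ lying
above $\Cat^{[\B,-]}$~\cite[Section 6.2.1]{fujii}. To prove existence we quote
two standard facts. Kleisli objects are small weighted
colimits~\cite{street-limits}. And if a 2-monad $S$ on a complete and cocomplete
2-category $\tc K$ preserves $\kappa$-filtered colimits for some regular cardinal
$\kappa$, then $\tc K^S$ is cocomplete~\cite[Theorem 3.8]{bkp}.

\begin{thm}\label{thm-ikl}
The monad $([\B,-],\iT)$ on $(\Cat,\CC)$ in $\Emp$ has a Kleisli object of the
form $(\Cat^{[\B,-]},D)$.
\end{thm}
\begin{proof}
Put $S=[\B,-]$. For an $S$-algebra $(\A,a)$, an object of $R(\A)$ is a functor
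$g\colon\CC\to\A$ with $\gamma\colon a(Sg)t\Rightarrow g$ such that
\[
\gamma\cdot a(Sg)\eta=\id,\qquad\gamma\cdot a(Sg)\mu=\gamma\cdot a(S\gamma)t.
\]
The morphism law is $\omega\cdot\gamma=\gamma'\cdot a(S\omega)t$.

Write $g\mapsto\bar g=a(Sg)$ for the 2-natural isomorphism
$\Cat(\CC,\A)\cong\Cat^S(S\CC,\A)$. It turns $(t,\eta,\mu)$ into a monad
$(\bar t,\bar\eta,\bar\mu)$ in $\Cat^S$ on the free algebra $S\CC=[\B,\CC]$.
Explicitly, $(\bar tP)_b=\iT_bP_b$, with unit $\eta_b$ and multiplication
$\mu_b$. It turns $\gamma$ into $\bar\gamma\colon\bar g\bar t\Rightarrow\bar g$,
and the three laws into
\[
\bar\gamma\cdot\bar g\bar\eta=\id,\qquad
\bar\gamma\cdot\bar g\bar\mu=\bar\gamma\cdot\bar\gamma\bar t,\qquad
\bar\omega\cdot\bar\gamma=\bar\gamma'\cdot\bar\omega\bar t.
\]
So $R(\A)$ is, 2-naturally in $\A$, the category of right $\bar t$-modules with
codomain $\A$.

Since $\B$ is small, $S$ preserves $\kappa$-filtered colimits for sufficiently
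large regular $\kappa$. By the two quoted facts, $\bar t$ has a Kleisli object
$D$ in $\Cat^S$. This object represents $R$, and the mirror form of
Lemma~\ref{lem-red} applies.
\end{proof}

\section{Conclusions and future work}

\subsection{Conclusions}
Each of Fujii's universal properties is decided inside one fibre, the 2-category
of strict (co)algebras of the underlying 2-(co)monad. There the graded algebras
form the category $L(\M)$, the graded Kleisli category carries the universal
interpretation, and the indexed algebras represent $L$ by their definition.

\subsection{Directions for further research}
Theorem~\ref{thm-ikl} produces $D$ only as a colimit. We do not have a
description of its objects and morphisms comparable to those of the other three
categories. We have also kept Fujii's assumption that $\M$ is strict. Removing it
calls for a version of Lemma~\ref{lem-red} for pseudomonads.

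\end{document}
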